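\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[table]{xcolor}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\Qb{\overline{\mathbb{Q}}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\newcommand{\smtx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

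\begin{document}
\title[Class numbers of cyclic quintic fields]{On cyclic quintic fields with class number divisible by a given integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be a positive integer. We prove that infinitely many cyclic
quintic fields have a class group containing $(\ZZ/n\ZZ)^4$. This is
the analogue in degree five of the theorems of Nagell, Yamamoto and
Weinberger for quadratic fields and of Uchida for cyclic cubic fields.
The fields are explicit, and the ideal classes come from modular units
on $X_1(25)$.
\end{abstract}
\maketitle

\section*{Introduction}

Finding number fields of a given kind whose class number is divisible
by a given integer is one of the oldest problems on class groups. If
only the degree and the signature are prescribed, it was solved by
Azuhata and Ichimura \cite{AI} and by Nakano \cite{Na85}. Much less is
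known when the Galois group is prescribed too. For the simplest groups
one expects the following.

\medskip

\noindent{\bf Conjecture:} Let $\ell$ be a prime and $n$ a positive
integer. Then infinitely many cyclic extensions of $\QQ$ of degree
$\ell$ have class number divisible by $n$.

\medskip

If $n$ is a power of $\ell$, this follows from genus theory. If $n$ is
prime to $\ell$, it is a weak form of the Cohen--Lenstra heuristics
\cite{CL}, which predict a positive proportion of such fields.

Nagell \cite{Nagell} proved the case $\ell=2$ in 1922 with imaginary
fields, and Yamamoto \cite{Yamamoto} and Weinberger \cite{Weinberger}
later did so with real ones. Uchida \cite{Uchida} proved the case
$\ell=3$ in 1974, and Nakano \cite{Na86} refined it by finding
$(\ZZ/n\ZZ)^2$ in the class group. For $\ell=5$, the only earlier result
beyond genus theory that we know of is also due to Nakano \cite{Na09},
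who constructed infinitely many cyclic quintic fields of even class
number. Table~\ref{table:known} lists these results.

\begin{table}[h]
\begin{tabular}{c|c|l}
$\ell$ & $n$ & \\
\hline
$2$ & any & \cite{Nagell}, \cite{Yamamoto}, \cite{Weinberger}\\
\hline
$3$ & any & \cite{Uchida}, \cite{Na86}\\
\hline
$5$ & $2$ & \cite{Na09}\\
\hline
\cellcolor[gray]{0.85}$5$ & \cellcolor[gray]{0.85}any & \cellcolor[gray]{0.85}Theorem~\ref{thm:main}
\end{tabular}
\medskip
\caption{Cases of the conjecture beyond genus theory}
\label{table:known}
\end{table}

In this article we prove the conjecture for $\ell=5$ and every $n$. The
fields are defined by Emma Lehmer's polynomial \cite{Lehmer}
\begin{multline*}
f_m(Y)=Y^5+m^2Y^4-(2m^3+6m^2+10m+10)Y^3\\
+(m^4+5m^3+11m^2+15m+5)Y^2+(m^3+4m^2+10m+10)Y+1,
\end{multline*}
at non-integral values of the parameter. Recall that the class group of
a cyclic quintic field becomes a module over $\ZZ[\zeta_5]$ once a
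generator of the Galois group is chosen.

\begin{thm*}
Let $n\ge1$. For all but finitely many $s\in\QQ^\times$, the polynomial
$f_m$ with
\[
m=s^{-n}-s^{n}-1
\]
defines a cyclic quintic field whose class group has a submodule
isomorphic to $\ZZ[\zeta_5]/n\ZZ[\zeta_5]$.
\end{thm*}

We also show that there are $\gg_{n,\epsilon}T^{1/(16n)-\epsilon}$ such
fields of discriminant at most $T$, and we deduce the divisibility
statement for cyclic fields of any degree $5d$ with $5\nmid d$.

\begin{rem*}
We prove nothing for $\ell\ge7$, where as far as we know the conjecture
remains open.
\end{rem*}

As in Yamamoto's work, we look for elements that generate $n$-th powers
of ideals, and we need more of them than the units can account for. We
obtain them as values of functions on a curve, in the manner of
Gillibert and Levin \cite{GL} and of Bilu and Gillibert \cite{BG}. The
difficulty is to find the curve. A cyclic quintic field is totally real,
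so its units have rank one over $\ZZ[\zeta_5]$. The roots of $f_m$ also
generate a module of rank one, and so they are not enough.

Darmon \cite{Darmon} and Lecacheux \cite{Lecacheux} showed that Lehmer's
family comes from the cover $X_1(25)\to X_0(25)$, which is cyclic of
degree ten, and studied the units that it produces. We take as base the
intermediate double cover of $X_0(25)$. This curve still has genus zero,
and over it the ten rational cusps of $X_1(25)$ form \emph{two} complete
fibres. The modular units supported on these cusps therefore have rank
two over $\ZZ[\zeta_5]$. Moreover, a rational function with only one zero
and one pole on the line takes infinitely many values that are $n$-th
powers. At those values all our modular units generate $n$-th powers of
ideals, and one of the two copies of $\ZZ[\zeta_5]/(n)$ survives in the
class group.

Section~\ref{sec:curve} describes the curve and its units, and
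Section~\ref{sec:five} proves the theorem. In Section~\ref{sec:general}
we count the fields and pass to other degrees. Section~\ref{sec:examples}
writes down two of the units and gives, for $n=2$, an explicit family
with no exceptions.

\section{The curve $X_1(25)$}
\label{sec:curve}

\subsection{A cyclic cover of the line}
Let $X=X_1(25)$ and $q=e^{2\pi i\tau}$. The upper left entry of a matrix
identifies $\Gamma_0(25)/\pm\Gamma_1(25)$ with
\[
\Delta=(\ZZ/25\ZZ)^\times/\{\pm1\},
\]
a cyclic group of order ten that acts faithfully on $X$. Its subgroup $G$
of order five consists of the classes congruent to $\pm1$ modulo $5$. If
$\alpha\in\Delta$ is represented by $\gamma\in\Gamma_0(25)$, we put
$c_\alpha=\gamma\infty$, and $\alpha w=w\circ\gamma$ for a function $w$ on
$X$. The ten cusps $c_\alpha$ are distinct, and we call their set
$\Sigma$. The order of $w$ at $c_\alpha$ is the order of the
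$q$-expansion of $\alpha w$.

Consider the functions
\[
t=q\prod_{k\ge1}(1-q^{5k})^{\left(\frac k5\right)},\qquad
m=\frac{\eta(\tau)}{\eta(25\tau)}.
\]
The first is the Rogers--Ramanujan continued fraction, a Hauptmodul for
$\Gamma(5)$, evaluated at $5\tau$. Hence it generates the function field
of $X/G$. The second generates the function field of
$X/\Delta=X_0(25)$. Ramanujan's identities (see \cite{Duke}) read
\begin{equation}
\label{eq:ramanujan}
t^{-1}-1-t=m,\qquad
t^{-5}-11-t^{5}=\frac{\eta(5\tau)^6}{\eta(25\tau)^6}.
\end{equation}
By the first one, the elements of $\Delta\setminus G$ send $t$ to $-1/t$.
Since $t$ has degree five on $X$, we get
\begin{equation}
\label{eq:divt}
\dv(t)=\sum_{\alpha\in G}c_\alpha-\sum_{\alpha\notin G}c_\alpha .
\end{equation}

We recall the basic properties of the Siegel functions $g_r$, from
\cite[Chapter~2, \S1]{KL}. Let $B_2$ be the function of period one equal
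to $x^2-x+\frac16$ on $[0,1]$. For
$r=(r_1,r_2)\in\frac1{25}\ZZ^2\setminus\ZZ^2$, the function $g_r^{300}$
depends only on $\pm r$ modulo $\ZZ^2$. It has no zeros or poles in the
upper half plane, it has order $150B_2(r_1)$ in $q$, and
$g_r^{300}\circ\gamma=g_{r\gamma}^{300}$ for $\gamma\in\SL_2(\ZZ)$. For
$a\in\Delta$ put
\[
h_a(\tau)=g_{(a/25,0)}(25\tau)^{300}
=q^{3750B_2(a/25)}\prod_{\substack{k\ge1\\ k\equiv\pm a\ (25)}}(1-q^k)^{300}.
\]

\begin{lemma}
\label{lemma:siegel}
The $h_a$ are functions on $X$, and $\alpha h_a=h_{\alpha a}$ for
$\alpha\in\Delta$. If $a/b\in G$, then
\[
\dv(h_a/h_b)=3750\sum_{\alpha\in\Delta}
\Bigl(B_2\Bigl(\frac{a\alpha}{25}\Bigr)-B_2\Bigl(\frac{b\alpha}{25}\Bigr)\Bigr)c_\alpha .
\]
\end{lemma}

\begin{proof}
Let $\gamma=\smtx{\alpha}{\beta}{c}{d}\in\SL_2(\ZZ)$. If $25\mid c$, then
$25\gamma\tau=\smtx{\alpha}{25\beta}{c/25}{d}(25\tau)$, so
$h_a\circ\gamma=h_{\alpha a}$. In general put $e=\gcd(c,25)$ and write
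\[
\smtx{25}001\gamma=\gamma'\smtx{e}{*}{0}{25/e},\qquad
\gamma'=\smtx{25\alpha/e}{*}{c/e}{*}\in\SL_2(\ZZ).
\]
This shows that $h_a\circ\gamma$ has order $6e^2B_2(a\alpha/e)$ in $q$.
For $e=1$ or $5$, this order depends only on $\pm a$ modulo $5$, so
$h_a/h_b$ has neither a zero nor a pole at $\gamma\infty$. The cusps with
$e=25$ are those of $\Sigma$.
\end{proof}

Let $\cF$ be the field of functions $w$ on $X$ such that $\alpha w$ has
its $q$-expansion in $\QQ((q))$ for every $\alpha\in\Delta$. It contains
$t$ and the $h_a$. Since $t\in q+q^2\ZZ[[q]]$, we have
$\ZZ((q))=\ZZ((t))$ and $\QQ((q))=\QQ((t))$.

\begin{prop}
\label{prop:model}
\begin{enumerate}
\item The field $\cF$ is the function field of a geometrically
irreducible model of $X$ over $\QQ$, on which the points of $\Sigma$ are
rational.
\item The extensions $\cF/\QQ(t)$ and $\cF/\QQ(m)$ are Galois, with groups
$G$ and $\Delta$.
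\item The residue field of any branch point of $t\colon X\to\PP^1$
contains $\zeta_5$. There are at least four geometric branch points, and
$X$ has genus at least two.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\Delta$ acts on $\cF$, and
$\cF^G=\CC(t)\cap\QQ((t))=\QQ(t)$. The function $h_6/h_1$ is not constant,
while the product of its $G$-conjugates is $1$. So $G$ acts faithfully,
and (2) follows using \eqref{eq:ramanujan}. It also follows that $\cF$
and $\CC$ generate $\CC(X)$. The embedding $\cF\subset\QQ((q))$ shows that
$\QQ$ is algebraically closed in $\cF$ and that $\infty$ is a rational
point. Hence so are its translates under $\Delta$, which proves (1).

Above a branch point there is a single point, with the same residue field
$\kappa$. The group $G$ acts faithfully and $\kappa$-linearly on its
cotangent line, so $\zeta_5\in\kappa$. There is at least one branch point,
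so the number $r$ of geometric branch points is at least four. By the
Riemann--Hurwitz formula, $2g(X)-2=4r-10>0$.
\end{proof}

From now on $X$ denotes this model. If $t_0\in\QQ$, the fibre of $X$ over
$t_0$ is either a set of five rational points or a single closed point
whose residue field is Galois over $\QQ$ with group $G$.

\subsection{Lehmer's polynomial}
Put
\[
\Phi(m)=m^4+5m^3+15m^2+25m+25.
\]
By \cite{Lehmer} and \cite{SW}, the polynomial $f_m$ is irreducible over
$\QQ(m)$, its Galois group is cyclic, and its discriminant is
\begin{equation}
\label{eq:disc}
(m^3+5m^2+10m+7)^2\,\Phi(m)^4 .
\end{equation}
Both the cubic and $\Phi$ are irreducible over $\QQ$. The next result is
due to Darmon and Lecacheux. We give a proof in order to fix the
normalization of the parameter.

\begin{prop}
\label{prop:lehmer}
The splitting field of $f_m$ is the subfield $\cF_5$ of $\cF$ of degree
five over $\QQ(m)$. For $t_0\in\QQ^\times$ and $m_0=t_0^{-1}-t_0-1$, the
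fibre of $X$ over $t_0$ has coordinate ring $\QQ[Y]/(f_{m_0})$.
\end{prop}

\begin{proof}
We claim that both extensions of $\QQ(m)$ are unramified outside the place
$\Phi=0$ and split at $m=\infty$.

For the splitting field, a ramified finite place divides \eqref{eq:disc}
to order at least four, so it is $\Phi=0$. Moreover
$m^{-10}f_m(m^2Y)\equiv Y^4(Y+1)$ modulo $1/m$, so $f_m$ has a root in
$\QQ((1/m))$ by Hensel's lemma.

The field $\cF_5$ embeds in $\QQ((q))=\QQ((1/m))$. It can ramify only at
cusps, because elliptic points have order two or three. The left hand
side of the second identity in \eqref{eq:ramanujan} equals $m\Phi(m)$, so
the six cusps of $X_0(25)$ are $\infty$, $0$ and the roots of $\Phi$. The
rational place $m=0$ is unramified, by the argument used for
Proposition~\ref{prop:model}(3). This proves the claim.

If the two fields were different, their compositum would have group
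$(\ZZ/5\ZZ)^2$. The inertia group at $\Phi=0$ is cyclic. Its fixed field
would be a non-trivial extension of $\QQ(m)$, unramified everywhere and
hence constant, and yet split at $\infty$. This is impossible.

The last assertion holds because $\cF=\cF_5(t)$ and \eqref{eq:disc} has no
rational zero.
\end{proof}

\subsection{Units supported on two fibres}
Let $U$ be the group of functions in $\cF^\times$ whose divisor is
supported on $\Sigma$ and whose $q$-expansion has leading coefficient
$\pm1$. Let $U_0\subset U$ be the subgroup generated by $-1$, $t$ and the
quotients $h_a/h_b$ with $a/b\in G$. The group $U_0$ is stable under
$\Delta$, and its elements have expansions in
$\pm t^{\ZZ}(1+t\ZZ[[t]])$.

Fix a generator $\sigma$ of $G$ and put
\[
R=\ZZ[G]/(1+\sigma+\dots+\sigma^4)\simeq\ZZ[\zeta_5],\qquad
\Lambda=U/\langle-1,t\rangle .
\]
The ring $R$ is a principal ideal domain. We write $\Lambda$ additively.

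\begin{prop}
\label{prop:units}
Every element of $U$ has a positive power in $U_0$. The group $U$ is
stable under $\Delta$, and $\Lambda$ is a free $R$-module of rank two.
\end{prop}

\begin{proof}
Let $\chi$ be one of the eight characters of $\Delta$ that are non-trivial
on $G$. It is an even primitive Dirichlet character of conductor $25$. By
Lemma~\ref{lemma:siegel},
\[
\sum_{\alpha\in\Delta}\chi(\alpha)\ord_{c_\alpha}(h_6/h_1)
=3750\,(\bar\chi(6)-1)\sum_{\alpha\in\Delta}\chi(\alpha)B_2(\alpha/25).
\]
Since $6$ generates $G$, this is a non-zero multiple of $L(-1,\chi)$. That
value is non-zero by the functional equation.

The complex span of $\dv(U_0)$ is stable under $\Delta$, so it contains the
eigenspaces of these eight characters. By \eqref{eq:divt} it also contains
that of the quadratic character. Hence $\dv(U_0)$ has finite index in the
group of divisors of degree zero on $\Sigma$, which has rank nine. An
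element of $U$ is determined up to sign by its divisor, so the first
assertion follows.

If $w\in U$ and $\alpha\in\Delta$, then $\alpha w$ has a rational leading
coefficient and a power in $U_0$. Therefore $\alpha w\in U$.

The group $\Lambda$ is finitely generated of rank eight. It is torsion
free, because $t$ has a simple zero. The norm of $w\in U$ to $\QQ(t)$ lies
in $U$, so it has the form $\pm t^k$. Thus $\Lambda$ is a torsion free
$R$-module, and $\Lambda\simeq R^2$.
\end{proof}

\section{The case of degree five}
\label{sec:five}

Fix $n\ge1$. We evaluate the functions of $U$ at points where $t$ is an
$n$-th power. We first show that the values generate $n$-th powers of
ideals, and then that they are independent.

\subsection{The ideals}
The following statement has no exceptional primes, not even $5$. This
matters, since an exceptional prime that splits would cost us a whole copy
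of $R$.

\begin{prop}
\label{prop:ideals}
Let $s\in\QQ^\times$, and let $x$ be a closed point of $X$ with $t(x)=s^n$
and residue field $K$. For every $w\in U$, the element $w(x)$ generates
the $n$-th power of a fractional ideal of $K$.
\end{prop}

\begin{proof}
Put $t_0=s^n$. Choose $k\ge1$ with $u=w^k\in U_0$, and let
\[
P_u(Y;t)=\prod_{\alpha\in G}(Y-\alpha u).
\]
Its coefficients are rational functions of $t$ with no poles outside $0$
and $\infty$, and they lie in $\ZZ((t))$. So they belong to
$\ZZ[t,t^{-1}]$. The number $u(x)$ is a root of $P_u(Y;t_0)$.

Let $p$ be a prime, embed $K$ in $\Qb_p$, and let $v$ be the valuation with
$v(p)=1$. It is enough to prove that $v(w(x))\in v(t_0)\ZZ$.

\begin{itemize}
\item If $v(t_0)=0$, then $P_u(Y;t_0)$ is monic and $p$-integral, so
$v(u(x))\ge0$. The same holds for $u^{-1}$. Hence $v(w(x))=0$.
\item If $v(t_0)>0$, the substitution $t\mapsto t_0$ is a ring homomorphism
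$\ZZ((t))\to\QQ_p$. It sends the series $\alpha u$ to the roots of
$P_u(Y;t_0)$. We have $\alpha u\in\pm t^{kj}(1+t\ZZ[[t]])$, where
$j=\ord_{c_\alpha}(w)$. Hence $v(u(x))=kj\,v(t_0)$ for one of these
integers $j$, and $v(w(x))=j\,v(t_0)$.
\item If $v(t_0)<0$, take $\delta\in\Delta\setminus G$. Then
$P_u(Y;t_0)=P_{\delta u}(Y;-1/t_0)$, and the previous argument applies to
$\delta u=(\delta w)^k$.\qedhere
\end{itemize}
\end{proof}

\subsection{Independence of the values}
Let $\cE=\cF(z)$, where $z^n=t$, and let $C$ be the smooth projective curve
with this function field. By \eqref{eq:divt}, the map $C\to X$ has degree
$n$ and is totally ramified over $\Sigma$. In particular $C$ is
geometrically irreducible, and on $C$ the divisor of any $w\in U$ is
divisible by $n$.

The map $z\colon C\to\PP^1$ is Galois with group $G$. Let $b$ be the number
of its geometric branch points. By Proposition~\ref{prop:model}(3) we have
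$b\ge4n$, and each of these points has degree at least four over $\QQ$.
Also
\begin{equation}
\label{eq:genusC}
2g(C)-2=4b-10 .
\end{equation}

\begin{lemma}
\label{lemma:kummer}
Let $p$ be a prime dividing $n$, and let $w\in U$ have class outside
$p\Lambda$. Then $w$ is not a $p$-th power in $\Qb(C)$.
\end{lemma}

\begin{proof}
Otherwise Kummer theory gives $w=t^jy^p$ with $y\in\Qb(X)$. The divisor of
$y$ is supported on $\Sigma$, so it is defined over $\QQ$. Hence $y$ is a
constant multiple of a function $y_1\in\cF$, which we may scale so that
$y_1\in U$. Comparing leading coefficients gives $w=\pm t^jy_1^p$, against
the hypothesis.
\end{proof}

\begin{prop}
\label{prop:finite}
Let $p$ and $w$ be as in Lemma~\ref{lemma:kummer}. For all but finitely
many $s\in\QQ^\times$, the fibre of $X$ over $s^n$ is a single closed point
$x$, and $w(x)$ is not a $p$-th power in its residue field $K$.
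\end{prop}

\begin{proof}
By Faltings' theorem \cite{Faltings}, a curve of genus at least two has
finitely many points over any number field. So $X(\QQ)$ is finite, which
gives the first assertion. For the second, we show that each exceptional
$s$ lifts to a rational point on one of finitely many curves of genus at
least two.

Let $\cL$ be obtained from $\cE$ by adjoining all the $p$-th roots of the
functions $\alpha w$, for $\alpha\in G$. It is Galois over $\QQ(z)$. Let
$H$ be its Galois group, and let $H^0$ be the subgroup fixing the constants
of $\cL$. Then $H^0$ is the group of a connected Galois cover
$\widehat C\to\PP^1$ over $\Qb$, and there is an exact sequence
\[
1\longrightarrow M\longrightarrow H^0\longrightarrow G\longrightarrow1,
\]
where $M$ is the group of $\widehat C\to C_{\Qb}$. By
Lemma~\ref{lemma:kummer}, $M$ is not trivial. The cover
$\widehat C\to C_{\Qb}$ is unramified, because the divisors of the
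$\alpha w$ are divisible by $p$.

Suppose that the fibre over $s^n$ is a single point $x$ and that
$w(x)\in K^{\times p}$. Then every conjugate $(\alpha w)(x)$ is a $p$-th
power in $K$. Choose a place of $\cL$ above $z=s$, with decomposition group
$D\subset H$. The residue field of $\cE$ at this place is $K$.

An element of $D\cap M$ acts trivially on $K$ and on the $p$-th roots of
unity. So it fixes the residues of all the $p$-th roots of each $\alpha w$.
These $p$ roots have distinct residues, since $(\alpha w)(x)\neq0$.
Therefore the element fixes the roots themselves, and $D\cap M=1$. It
follows that $D^0=D\cap H^0$ has order $1$ or $5$.

Let $Z$ be the smooth projective curve with function field $\cL^D$. By the
definition of $D$, it has a rational point above $z=s$. Hence $Z$ is
geometrically irreducible and $Z_{\Qb}=\widehat C/D^0$. There are finitely
many possibilities for $D$, so it remains to check that $g(Z)\ge2$. Note
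that $b\ge8$, because $n\ge p$.

\begin{itemize}
\item If $D^0=1$, then $2g(Z)-2=|M|(4b-10)>0$ by \eqref{eq:genusC}.
\item Suppose that $D^0$ has order five and does not centralize $M$. Its
centralizer $M'$ in $M$ has order at most $|M|/2$. The fixed points of
$D^0$ on $\widehat C$ lie over the $b$ fixed points of $G$ on $C$, and two
of them in the same fibre differ by an element of $M'$. The
Riemann--Hurwitz formula gives
\[
5(2g(Z)-2)\ge|M|(4b-10)-4b|M'|\ge|M|(2b-10)>0 .
\]
\item Suppose that $D^0$ has order five and centralizes $M$. Then
$Z_{\Qb}\to\PP^1$ is Galois with group $H^0/D^0\simeq M$. Its ramification
indices are $1$ or $5$, and its branch points are among those of $C$. The
branch locus is non-empty and defined over $\QQ$, so it has at least four
points. Hence
\[
2g(Z)-2\ge|M|\bigl(-2+4\cdot\tfrac45\bigr)>0 .\qedhere
\]
\end{itemize}
\end{proof}

\subsection{The class group}
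Let $K/\QQ$ be Galois with group $G$, and put
\[
\Sel_n(K)=\{\beta\in K^\times:(\beta)\text{ is the $n$-th power of an ideal}\}/\pm K^{\times n}.
\]
Sending $\beta$ to the class of the $n$-th root of $(\beta)$ gives an exact
sequence of $R$-modules
\begin{equation}
\label{eq:selmer}
\cO_K^\times/\{\pm1\}\longrightarrow\Sel_n(K)\longrightarrow\Cl(K).
\end{equation}
The field $K$ is totally real. So the module on the left is torsion free of
rank four over $\ZZ$, and it is isomorphic to $R$.

\begin{thm}
\label{thm:main}
Let $n\ge1$. For all but finitely many $s\in\QQ^\times$, the polynomial
$f_m$ with $m=s^{-n}-s^n-1$ defines a cyclic quintic field $K$, and
$\Cl(K)$ has a submodule isomorphic to $R/nR$. In particular, infinitely
many cyclic quintic fields have a class group containing $(\ZZ/n\ZZ)^4$.
\end{thm}

\begin{proof}
For each prime $p\mid n$, choose representatives $w\in U$ of the non-zero
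classes of $\Lambda/p\Lambda$, and apply Proposition~\ref{prop:finite} to
each $\pm w$. After discarding finitely many $s$, the fibre over $s^n$ is a
single point $x$, its residue field $K$ is cyclic of degree five, and
\begin{equation}
\label{eq:notpower}
w(x)\notin\pm K^{\times p}\quad\text{whenever $p\mid n$ and $w\in U$ has class outside $p\Lambda$.}
\end{equation}
Here we used that $t(x)=s^n$ is a $p$-th power. By
Proposition~\ref{prop:lehmer}, $K$ is the field defined by $f_m$.

By Proposition~\ref{prop:ideals}, evaluation at $x$ gives an $R$-linear map
\[
\Lambda/n\Lambda\longrightarrow\Sel_n(K).
\]
We claim that it is injective. Otherwise its kernel has an element of prime
order $p$. This element is represented by $w^{n/p}$, for some $w\in U$ with
class outside $p\Lambda$. Then $w(x)^{n/p}=\pm\beta^n$ with $\beta\in K$,
so $w(x)/\beta^p$ is a root of unity of $K$. It must be $\pm1$, which
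contradicts \eqref{eq:notpower}.

By \eqref{eq:selmer}, the kernel of $\Lambda/n\Lambda\to\Cl(K)$ is therefore
isomorphic to a submodule of a quotient of $R$. Since $R$ is principal, this
kernel is generated by the class of a single $\lambda\in\Lambda$. By
Proposition~\ref{prop:units}, there is a basis $e_1,e_2$ of $\Lambda$ with
$\lambda\in Re_1$. Then $Re_2/nRe_2$ injects into $\Cl(K)$.

Finally, a given field $K$ arises from only finitely many $s$, because
$X(K)$ is finite.
\end{proof}

\begin{rem}
The proof does not bound the height of the exceptional $s$. If one only
wants infinitely many fields, Faltings' theorem can be avoided. Indeed,
Lemma~\ref{lemma:kummer} and Hilbert's irreducibility theorem give
\eqref{eq:notpower} for all $s$ outside a thin set. This yields one field
for each $n$, and one then lets $n$ run through the multiples of a given
integer.
\end{rem}

\section{Counting the fields, and other degrees}
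\label{sec:general}

To count the fields we need to know how often each of them is repeated. We
use the theorem of Dimitrov, Gao and Habegger \cite{DGH}: a curve of genus
$g\ge2$ over a number field $K$, with Jacobian $J$, has at most
$c^{1+\rank J(K)}$ rational points, where $c$ depends only on $g$ and
$[K:\QQ]$.

\begin{thm}
Let $n\ge1$ and $\epsilon>0$. For $T$ large, the number of cyclic quintic
fields of discriminant at most $T$ whose class group contains $R/nR$ is
$\gg_{n,\epsilon}T^{1/(16n)-\epsilon}$.
\end{thm}

\begin{proof}
Consider the positive $s$ allowed by Theorem~\ref{thm:main} whose numerator
and denominator are at most $B$. There are $\gg B^2$ of them. Let $K$ be the
field attached to such an $s$, and let $f$ be its conductor.

The cover given by $\cF_5$ extends to a finite \'etale cover of
$\PP^1\setminus\{\Phi=0\}$ over $\ZZ[1/N]$, for some fixed $N$. So a prime
that ramifies in $K$ divides $N$ or the numerator of $\Phi(m)$. This
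numerator is $O(B^{8n})$, because $m$ has height $O(B^{2n})$. The conductor
of a cyclic quintic field divides $5$ times the product of the ramified
primes. Hence $f\ll B^{8n}$, and the discriminant $f^4$ is $O(B^{32n})$.

Let $J$ be the Jacobian of $X$, and put $k=\QQ(J[5])$ and $L=Kk$. A
$5$-descent gives
\[
\rank J(K)\le\rank J(L)\ll1+\dim_{\FF_5}\Cl(L)[5].
\]
The group $A=\Gal(L/k)$ has order $1$ or $5$, so
$\dim\Cl(L)[5]\le5\dim\Cl(L)[5]^A$. By Chevalley's ambiguous class number
formula, the last dimension is $O(1+\omega(f))$, where $\omega(f)$ is the
number of prime factors of $f$. Therefore $|X(K)|\ll_{n,\epsilon}B^\epsilon$.

Distinct positive values of $s$ with the same field $K$ give distinct points
of $X(K)$. So we obtain $\gg B^{2-\epsilon}$ distinct fields. Take for $B$ a
small multiple of $T^{1/(32n)}$.
\end{proof}

\begin{coro}
Let $n\ge1$, and let $A$ be the Galois group of a finite extension of $\QQ$.
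Then infinitely many Galois extensions of $\QQ$ with group
$\ZZ/5\ZZ\times A$ have a class group containing $(\ZZ/n\ZZ)^4$. In
particular this holds for cyclic fields of degree $5d$, for any $d$ prime
to $5$.
\end{coro}

\begin{proof}
Fix $L/\QQ$ with group $A$, and put $d=|A|$. By Theorem~\ref{thm:main},
infinitely many cyclic quintic fields $K\not\subset L$ satisfy
$(\ZZ/nd\ZZ)^4\subset\Cl(K)$. The fields $KL$ have the required Galois
group, and there are infinitely many of them. The kernel of
$\Cl(K)\to\Cl(KL)$ is killed by $d$. So the image of $(\ZZ/nd\ZZ)^4$ has
$(\ZZ/n\ZZ)^4$ as a quotient, and hence also as a subgroup.
\end{proof}

\section{Examples}
\label{sec:examples}

We finish with two explicit elements of $U$. For $0<a<25$ put
\[
E_a=q^{25B_2(a/25)/2}\prod_{\substack{k\ge1\\k\equiv\pm a\ (25)}}(1-q^k),
\]
so that $E_a^{300}=h_a$ when $5\nmid a$, and extend the definition by
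$E_{a+25}=-E_a$. We use Yang's transformation formulas \cite{Yang} in the
following form. A product $\prod E_a^{n_a}$ with $\sum n_a=0$ and
$\sum n_aa^2\equiv0\pmod{25}$ is a function on $X$. A matrix
$\smtx{\alpha}{\beta}{*}{*}\in\Gamma_0(25)$ with $50\mid\beta$ transforms it
into $\prod E_{\alpha a}^{n_a}$.

It follows that
\[
\theta=\frac{E_2E_{11}}{E_1E_7},\qquad\rho=\frac{E_1E_{12}}{E_3E_6}
\]
belong to $\cF$. They lie in $U$, because their $300$-th powers lie in
$U_0$. Take for $\sigma$ the class of $31$. The conjugates of $\theta$ and
$\rho$ have expansions in $\ZZ((t))$, whose first terms are given in
Table~\ref{table:units}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c|c|c}
$i$ & $0$ & $1$ & $2$ & $3$ & $4$\\
\hline
$\sigma^i\theta$ & $t^{-1}(1+t)$ & $t^{-1}$ & $-t$ & $-t^3(1-t)$ & $-t^{-2}$\\
\hline
$\sigma^i\rho$ & $1-t$ & $-t^2$ & $1$ & $-t^{-3}$ & $-t(1+t)$
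\end{tabular}
\medskip
\caption{Expansions, up to factors in $1+t^2\ZZ[[t]]$}
\label{table:units}
\end{table}

For $n=2$, this table can replace Proposition~\ref{prop:finite}.

\begin{prop}
Let $s$ be any rational number of $2$-adic valuation one, and let
$m=s^{-2}-s^2-1$. Then $f_m$ defines a cyclic quintic field whose class
group contains $(\ZZ/2\ZZ)^4$.
\end{prop}

\begin{proof}
The conjugates of $\theta$ and $\rho$ generate a subring of $\ZZ((t))$ that
is integral over $\ZZ[t,t^{-1}]$. The substitution $t=s^2$ maps this ring to
$\QQ_2$, and by integrality it is induced by a point of $X(\Qb_2)$ above
$s^2$. Let $x$ be the corresponding closed point and $K\subset\Qb_2$ its
residue field.

Since $s^2\equiv4\pmod8$, a series $(-1)^at^k(1+bt+\cdots)$ with integer
coefficients specializes to the class of $(-1)^a5^b$ in
$\QQ_2^\times/\QQ_2^{\times2}$. In particular $\theta(x)$ has the class of
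$5$. If $K$ were $\QQ$, then $\theta(x)$ would be a square up to sign, by
Proposition~\ref{prop:ideals}. This is not so, and hence $K$ is cyclic of
degree five. The conjugates of $\theta(x)$ do not all have the same
valuation, so $K=\QQ(\theta(x))\subset\QQ_2$.

We have $R/2R=\FF_{16}$. Let $\xi$ be the image of $\sigma^{-1}$ in this
field. For $u$ in the group generated by the conjugates of $\theta$ and
$\rho$, let $(-1)^{a_i}5^{b_i}$ be the class of $(\sigma^iu)(x)$, and put
\[
\phi(u)=\Bigl(\sum_{i=0}^4a_i\xi^i,\ \sum_{i=0}^4b_i\xi^i\Bigr)\in\FF_{16}^2 .
\]
The homomorphism $\phi$ commutes with $\sigma$, and it vanishes on $u$ if
$u(x)\in\pm K^{\times2}$. Table~\ref{table:units} gives
\[
\phi(\theta)=(1+\xi,\ 1+\xi^3),\qquad\phi(\rho)=(1+\xi^2,\ 1+\xi^4).
\]
The determinant of these two vectors is $\xi+\xi^2+\xi^3+\xi^4=1$. Hence
$\theta(x)$ and $\rho(x)$ are independent over $\FF_{16}$ in $\Sel_2(K)$. By
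\eqref{eq:selmer}, $\Cl(K)$ contains a copy of $\FF_{16}$.
\end{proof}

For instance, $s=2$ shows that the field defined by $f_{-19/4}$ has class
number divisible by $16$.

\begin{thebibliography}{DGH21}

\bibitem[AI84]{AI}
T.~Azuhata and H.~Ichimura, \emph{On the divisibility problem of the class
numbers of algebraic number fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
\textbf{30} (1984), 579--585.

\bibitem[BG18]{BG}
Yu.~Bilu and J.~Gillibert, \emph{Chevalley--Weil theorem and subgroups of
class groups}, Israel J. Math. \textbf{226} (2018), 927--956.

\bibitem[CL84]{CL}
H.~Cohen and H.~W. Lenstra, Jr., \emph{Heuristics on class groups of number
fields}, Number theory, Noordwijkerhout 1983, Lecture Notes in Math.
\textbf{1068}, Springer, 1984, 33--62.

\bibitem[Dar91]{Darmon}
H.~Darmon, \emph{Note on a polynomial of Emma Lehmer}, Math. Comp.
\textbf{56} (1991), 795--800.

\bibitem[DGH21]{DGH}
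V.~Dimitrov, Z.~Gao and P.~Habegger, \emph{Uniformity in Mordell--Lang for
curves}, Ann. of Math. (2) \textbf{194} (2021), 237--298.

\bibitem[Duk05]{Duke}
W.~Duke, \emph{Continued fractions and modular functions}, Bull. Amer. Math.
Soc. \textbf{42} (2005), 137--162.

\bibitem[Fal83]{Faltings}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[GL12]{GL}
J.~Gillibert and A.~Levin, \emph{Pulling back torsion line bundles to ideal
classes}, Math. Res. Lett. \textbf{19} (2012), 1171--1184.

\bibitem[KL81]{KL}
D.~Kubert and S.~Lang, \emph{Modular units}, Grundlehren Math. Wiss.
\textbf{244}, Springer, 1981.

\bibitem[Lec90]{Lecacheux}
O.~Lecacheux, \emph{Unit\'es d'une famille de corps li\'es \`a la courbe
$X_1(25)$}, Ann. Inst. Fourier \textbf{40} (1990), 237--253.

\bibitem[Leh88]{Lehmer}
E.~Lehmer, \emph{Connection between Gaussian periods and cyclic units},
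Math. Comp. \textbf{50} (1988), 535--541.

\bibitem[Nag22]{Nagell}
T.~Nagell, \emph{\"Uber die Klassenzahl imagin\"ar-quadratischer
Zahlk\"orper}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 140--150.

\bibitem[Nak85]{Na85}
S.~Nakano, \emph{On ideal class groups of algebraic number fields}, J. Reine
Angew. Math. \textbf{358} (1985), 61--75.

\bibitem[Nak86]{Na86}
S.~Nakano, \emph{Ideal class groups of cubic cyclic fields}, Acta Arith.
\textbf{46} (1986), 297--300.

\bibitem[Nak09]{Na09}
S.~Nakano, \emph{A family of quintic cyclic fields with even class number
parameterized by rational points on an elliptic curve}, J. Number Theory
\textbf{129} (2009), 2943--2951.

\bibitem[SW88]{SW}
R.~Schoof and L.~C. Washington, \emph{Quintic polynomials and real cyclotomic
fields with large class numbers}, Math. Comp. \textbf{50} (1988), 543--556.

\bibitem[Uch74]{Uchida}
K.~Uchida, \emph{Class numbers of cubic cyclic fields}, J. Math. Soc. Japan
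\textbf{26} (1974), 447--453.

\bibitem[Wei73]{Weinberger}
P.~J. Weinberger, \emph{Real quadratic fields with class numbers divisible by
$n$}, J. Number Theory \textbf{5} (1973), 237--241.

\bibitem[Yam70]{Yamamoto}
Y.~Yamamoto, \emph{On unramified Galois extensions of quadratic number
fields}, Osaka J. Math. \textbf{7} (1970), 57--76.

\bibitem[Yan04]{Yang}
Y.~Yang, \emph{Transformation formulas for generalized Dedekind eta
functions}, Bull. London Math. Soc. \textbf{36} (2004), 671--682.

\end{thebibliography}
\end{document}
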